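\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\def\Per{{\rm Per}\,}
\def\PerM{{\rm Per}_M}
\def\RR{\mathbb R}
\def\Vol{{\rm Vol}\,}
\def\sd{\bigtriangleup}

\begin{document}

\title[Translations under multiple Steiner symmetrizations]
{Translations and perimeter under\\ multiple Steiner symmetrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Burchard--Chambers bound on the
perimeter of a compact subset of $\RR^n$ after $n$ Steiner
symmetrizations, by comparing the set with its translates.
\end{abstract}
\maketitle

Steiner symmetrization replaces the cross sections of a set along a
family of parallel lines with centered intervals. It preserves volume
and never increases perimeter~\cite{S,CCF}. For a set of infinite
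perimeter, this monotonicity gives no information. Burchard and
Chambers showed that the perimeter nevertheless becomes finite after
$n$ symmetrizations whose directions span $\RR^n$. Our purpose is to
give a simpler proof of their estimate~\cite[Theorem 1]{BC}, with the
same hypotheses and the same constant.

\begin{thm}[Perimeter estimate]\label{thm:per}
Let $u_1,\dots,u_n$ be a basis of $\RR^n$ consisting of unit vectors,
and set $a_n=2n\omega_{n-1}$. Every compact set $A\subset\RR^n$ of
outradius $R$ satisfies
\begin{equation}\label{eq:per}
\Per(S_{u_n}\dots S_{u_1}A)\ \le\
\frac{a_nR^{n-1}}{|\det\,(u_1,\dots,u_n)\,|}\,.
\end{equation}
\end{thm}

The idea is easiest to see when the directions are orthogonal. In
that case, the final set meets every line parallel to $u_i$ in an
interval, so that shifting it by $tu_i$ changes it by a set of
volume~$O(t)$. For oblique directions, later symmetrizations can break
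these intervals apart. The bound on the shift, however, survives: each
later symmetrization merely projects the vector by which we shift.
This leaves the final set with $n$ independent directions in which it
has bounded variation.

The only earlier proof known to us is the one in~\cite{BC}. It
estimates the volume of parallel sets by the one-dimensional
Brunn--Minkowski inequality and an induction over Minkowski sums,
bounds the inradius of a parallelepiped by a second induction, and
then reaches the perimeter through the coarea formula and lower
semicontinuity. We need only Fubini's theorem, Cramer's rule, and
Hadamard's inequality. Two ingredients are adapted from~\cite{BC}: our
vectors $w_i$ are the edge directions of their parallelepiped, and
Eq.~\eqref{eq:shift} is the counterpart of their Lemma~1. The
contraction property in Eq.~\eqref{eq:contract} is classical
(see~\cite{CT}). Combining $L^1$-contraction with translation
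invariance to control total variation is a familiar device for
conservation laws~\cite{CM}, and the relation between translates and
perimeter is treated in~\cite{G}. All of these facts are proved below
in the form in which we use them.

Let us fix the notation. Throughout, $n\ge 2$. We write $\Vol$ for
Lebesgue measure on $\RR^n$, $B_R$ for the closed ball of radius $R$
about the origin, $\omega_k$ for the volume of the $k$-dimensional
unit ball, and $\sd$ for symmetric difference. The {\bf outradius} of
$A$ is the least $R$ with $A\subset B_R$. (By
Eq.~\eqref{eq:translate} below, the center of this ball is immaterial
in Theorem~\ref{thm:per}.) The {\bf Caccioppoli perimeter} $\Per(A)$
is the supremum of $\int_A{\rm div}\,F\,dx$ over smooth, compactly
supported vector fields with $|F|\le 1$ everywhere.

For a unit vector $u$, let $P_uv=v-(v\cdot u)u$ be the projection
onto~$u^\perp$. The {\bf cross section} of a compact set $A$ over
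$x\in u^\perp$ is $A(x)=\{t\in\RR: x+tu\in A\}$, and $|A(x)|$ is its
length. The {\bf Steiner symmetrization} $S_uA$ is the compact set
whose cross section over $x$ is the closed centered interval of length
$|A(x)|$ if $A(x)$ is non-empty, and is empty otherwise. Since $S_u$
preserves inclusions and fixes $B_R$, it maps subsets of $B_R$ to
subsets of $B_R$.

The first lemma collects three properties of a single symmetrization.

\begin{lem}\label{lem:one}
Let $A,C\subset\RR^n$ be compact, and let $u$ be a unit vector. Then
\begin{align}
S_u(A+v)&\ =\ S_uA+P_uv \qquad (v\in\RR^n)\,,\label{eq:translate}\\
\Vol(S_uA\sd S_uC)&\ \le\ \Vol(A\sd C)\,.\label{eq:contract}
\end{align}
If $A\subset B_R$, then also
\begin{equation}\label{eq:shift}
\Vol\bigl((S_uA+tu)\sd S_uA\bigr)\ \le\ 2\omega_{n-1}R^{n-1}\,t
\qquad (t>0)\,.
\end{equation}
\end{lem}

\begin{proof}
The cross section of $A+v$ over $x$ is a translate of $A(x-P_uv)$,
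which gives Eq.~\eqref{eq:translate}. Centered intervals are nested,
so the cross section of $S_uA\sd S_uC$ over $x$ has length
$\bigl||A(x)|-|C(x)|\bigr|\le|A(x)\sd C(x)|$. Integration over
$u^\perp$ gives Eq.~\eqref{eq:contract}. An interval differs from its
translate by $t$ in a set of length at most $2t$, and integration over
$u^\perp\cap B_R$ gives Eq.~\eqref{eq:shift}.
\end{proof}

\smallskip
From now on, $u_1,\dots,u_n$ are as in Theorem~\ref{thm:per}. We set
$$
D=|\det\,(u_1,\dots,u_n)\,|\,,\qquad
w_i=P_{u_n}\dots P_{u_{i+1}}u_i\,,
$$
with $w_n=u_n$. The second lemma says that the projected directions
still form a basis.

\begin{lem}\label{lem:basis}
Every $v\in\RR^n$ has a unique expansion $v=\sum_i c_iw_i$, and its
coefficients satisfy $|c_i|\le |v|/D$.
\end{lem}

\begin{proof}
Each $w_i$ is obtained from $u_i$ by subtracting multiples of
$u_{i+1},\dots,u_n$, hence $|\det\,(w_1,\dots,w_n)\,|=D>0$. Since
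projections do not increase length, $|w_j|\le 1$ for all $j$. By
Cramer's rule and Hadamard's inequality,
$$
D\,|c_i|\ =\ |\det\,(w_1,\dots,w_{i-1},v,w_{i+1},\dots,w_n)\,|
\ \le\ |v|\,.\qedhere
$$
\end{proof}

\smallskip

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Write $A_i=S_{u_i}\dots S_{u_1}A\subset B_R$ and
$K=2\omega_{n-1}R^{n-1}$. The map $S_{u_n}\dots S_{u_{i+1}}$ sends
$A_i$ to $A_n$, and by Eq.~\eqref{eq:translate} it sends $A_i+tu_i$ to
$A_n+tw_i$. By Eqs.~\eqref{eq:contract} and~\eqref{eq:shift},
$$
\Vol\bigl((A_n+tw_i)\sd A_n\bigr)\ \le\
\Vol\bigl((A_i+tu_i)\sd A_i\bigr)\ \le\ Kt
$$
for $t>0$. Therefore, for every smooth, compactly supported
function~$f$,
\begin{equation}\label{eq:var}
\int_{A_n} w_i\cdot\nabla f\,dx\ =\ \lim_{t\downarrow 0}\,\frac1t
\left(\int_{A_n+tw_i}f\,dx-\int_{A_n}f\,dx\right)
\ \le\ K\,\|f\|_\infty\,.
\end{equation}
Given a smooth, compactly supported vector field with $|F|\le 1$, use
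Lemma~\ref{lem:basis} to write $F=\sum_i f_iw_i$. The $f_i$ depend
linearly on $F$, so they are smooth and compactly supported, and
$\|f_i\|_\infty\le 1/D$. Thus
$$
\int_{A_n}{\rm div}\,F\,dx\ =\
\sum_{i=1}^n\int_{A_n}w_i\cdot\nabla f_i\,dx\ \le\ \frac{nK}{D}\,,
$$
which is Eq.~\eqref{eq:per}.
\end{proof}

\medskip
The proof is now complete, and what follows are two supplements. The
first concerns the {\bf two-sided Minkowski perimeter}
$$
\PerM(A)=\limsup_{\delta\downarrow 0}\frac{1}{2\delta}
\Vol(\partial A+B_\delta)\,,
$$
for which Eq.~\eqref{eq:per} is obtained in~\cite[Corollary 1]{BC}.
This quantity is sensitive to null sets, so symmetric differences do
not control it. It can be recovered by following all the translates at
once. The argument is essentially that of~\cite{BC}, shortened by
Eq.~\eqref{eq:translate} and Lemma~\ref{lem:basis}.

\begin{cor}\label{cor:mink}
Theorem~\ref{thm:per} remains true with $\PerM$ in place of ${\rm Per}$.
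\end{cor}

\begin{proof}
Fix $\delta>0$ and $\beta>\delta/D$. Starting from $X_0=Y_0=A$, define
compact subsets of $B_{R+k\beta}$ by
$$
X_k=\bigcup_{|t|\le\beta}(S_{u_k}X_{k-1}+tu_k)\,,\qquad
Y_k=\bigcap_{|t|\le\beta}(S_{u_k}Y_{k-1}+tu_k)\,.
$$
Symmetrization preserves volume, and the union or intersection changes
the length of each cross section by at most $2\beta$. Each step
therefore changes the volume by at most
$2\beta\omega_{n-1}(R+n\beta)^{n-1}$. Since $S_u$ preserves
inclusions, Eq.~\eqref{eq:translate} gives
$Y_n\subset A_n+\sum_i t_iw_i\subset X_n$ whenever all
$|t_i|\le\beta$. By Lemma~\ref{lem:basis}, this covers every translate
$A_n+v$ with $|v|\le\beta D$. A point of $\partial A_n+B_\delta$
belongs to one of these translates but not to all of them, and so lies
in $X_n\setminus Y_n$. Hence
$$
\Vol(\partial A_n+B_\delta)\ \le\ \Vol(X_n)-\Vol(Y_n)
\ \le\ 2a_n\beta\,(R+n\beta)^{n-1}\,.
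$$
Let $\beta\downarrow\delta/D$, divide by $2\delta$, and let
$\delta\downarrow 0$.
\end{proof}

\smallskip
The second supplement removes the determinant, which entered the proof
of Theorem~\ref{thm:per} only through the expansion of $F$. Let $d_i$
be the distance from $u_i$ to the hyperplane spanned by the other
directions.

\begin{cor}\label{cor:dist}
With $A$, $R$, and $u_1,\dots,u_n$ as in Theorem~\ref{thm:per},
$$
\Per(S_{u_n}\dots S_{u_1}A)\ \le\
2\omega_{n-1}R^{n-1}\sum_{i=1}^n\frac{n-i+1}{d_i}\,.
$$
\end{cor}

\begin{proof}
We use a telescoping sum familiar from the Kaczmarz method~\cite{T}:
$$
u_i-w_i\ =\ \sum_{j>i}P_{u_n}\dots P_{u_{j+1}}(u_i-P_{u_j}u_i)
\ =\ \sum_{j>i}(u_i\cdot u_j)\,w_j\,.
$$
Applied to $\pm f$, Eq.~\eqref{eq:var} now gives
$\int_{A_n}u_i\cdot\nabla f\,dx\le(n-i+1)K\|f\|_\infty$. Expand
$F=\sum_i f_iu_i$, note that $|f_i|\le|F|/d_i$, and sum over $i$.
\end{proof}

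\smallskip
To finish, we compare the two bounds when the directions are
independent and uniformly distributed on the sphere. Then $D^2$ has
mean $n!/n^n$, so the factor $1/D$ in Eq.~\eqref{eq:per} is typically
exponentially large in $n$. In contrast, $d_i$ is distributed like the
absolute value of one coordinate of a random unit vector, which is at
most $t$ with probability no more than $t\sqrt n$. With probability at
least $1-\varepsilon$, all the $d_i$ thus exceed
$\varepsilon n^{-3/2}$, and Corollary~\ref{cor:dist} yields
$$
\Per(S_{u_n}\dots S_{u_1}A)\ \le\
\varepsilon^{-1}n^{5/2}\,a_nR^{n-1}\,.
$$

\begin{thebibliography}{9}

\bibitem{BC}
A.~Burchard and G.~R. Chambers, \emph{Perimeter under multiple
{S}teiner symmetrizations}, J. Geom. Anal. \textbf{25} (2015),
871--878. Statements are numbered as in {\tt arXiv:1209.4521}.

\bibitem{CCF}
M.~Chleb\'{\i}k, A.~Cianchi, and N.~Fusco, \emph{The perimeter
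inequality under {S}teiner symmetrization: cases of equality}, Ann. of
Math. \textbf{162} (2005), 525--555.

\bibitem{CM}
M.~G. Crandall and A.~Majda, \emph{Monotone difference approximations
for scalar conservation laws}, Math. Comp. \textbf{34} (1980), 1--21.

\bibitem{CT}
M.~G. Crandall and L.~Tartar, \emph{Some relations between
nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc.
\textbf{78} (1980), 385--390.

\bibitem{G}
B.~Galerne, \emph{Computation of the perimeter of measurable sets via
their covariogram. {A}pplications to random sets}, Image Anal. Stereol.
\textbf{30} (2011), 39--51.

\bibitem{S}
J.~Steiner, \emph{Einfache {B}eweise der isoperimetrischen
{H}aupts\"atze}, J. Reine Angew. Math. \textbf{18} (1838), 281--296.

\bibitem{T}
K.~Tanabe, \emph{Projection method for solving a singular system of
linear equations and its applications}, Numer. Math. \textbf{17}
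(1971), 203--214.

\end{thebibliography}

\end{document}
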